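\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\evensidemargin \oddsidemargin
\parskip=\medskipamount

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
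\numberwithin{equation}{section}

\title[Isospectral towers beyond Sunada's method]{Isospectral towers of locally symmetric manifolds beyond Sunada's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every compact irreducible congruence quotient of a symmetric space of non-compact type is covered by arbitrarily large families of towers which are strongly isospectral at each stage, and which are not related at any stage by Sunada's method, even when that method is applied repeatedly. In particular such towers of hyperbolic $n$-manifolds exist for every $n\geq 2$, in every commensurability class of compact arithmetic manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Two closed Riemannian manifolds are \textit{isospectral} if their Laplacians have the same eigenvalues with the same multiplicities. They are \textit{strongly isospectral} if this is also true of every natural self-adjoint strongly elliptic operator, such as the Laplacian on differential forms of any degree. Among locally symmetric manifolds of non-compact type there are two classical sources of examples. Vign\'eras \cite{Vigneras} used orders in a quaternion algebra which are locally but not globally conjugate. Sunada \cite{Sunada} showed that if a finite group $Q$ acts isometrically on $M'$, and two subgroups $Q_1,Q_2$ meet each conjugacy class of $Q$ in equally many elements, then $M'/Q_1$ and $M'/Q_2$ are isospectral. We call such quotients a \textit{Sunada pair}.

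A \textit{tower} is a sequence $\{M_i\}_{i\geq 0}$ of manifolds with finite Riemannian covers $M_{i+1}\to M_i$. For all $m,n\geq 2$, Linowitz \cite{Linowitz} constructed families of $m$ towers of compact $n$-manifolds which are isospectral and pairwise non-isometric at each stage. For $n=2,3$ his manifolds are hyperbolic, and he showed, extending an argument of Chen \cite{Chen}, that they are not Sunada pairs. For $n\geq 4$ they are quotients of products of hyperbolic planes and hyperbolic $3$-spaces.

We remove the restrictions on the dimension, on the geometry and on the arithmetic commensurability class. We also exclude more than single Sunada pairs. Call two compact orbifolds \textit{Sunada equivalent} if they are joined by a finite chain of orbifolds in which consecutive terms form, up to isometry, a Sunada pair. Isometric orbifolds are Sunada equivalent. By a \textit{congruence orbifold} we mean the quotient of a symmetric space of non-compact type by an irreducible arithmetic lattice containing a principal congruence subgroup (see Section \ref{section:arithmetic}).

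\begin{theorem}\label{theorem:main}
Let $M$ be a compact congruence orbifold and let $m\geq 2$. There are infinitely many families of $m$ towers $\{M_i^1\},\dots,\{M_i^m\}$ of compact orientable manifolds covering $M$ with the following properties.
\begin{enumerate}
\item For each $i\geq 0$ the manifolds $M_i^1,\dots,M_i^m$ are strongly isospectral.
\item No manifold in one tower is Sunada equivalent to a manifold in another.
\item The covers $M_i^j\to M_0^j$ are regular, and the injectivity radius of $M_i^j$ tends to infinity with $i$.
\end{enumerate}
\end{theorem}

Every compact irreducible arithmetic manifold is commensurable with a congruence orbifold, and every irreducible symmetric space of non-compact type has compact arithmetic quotients \cite{Borel}. This gives the following.

\begin{corollary}
Families of towers with properties (1)--(3) exist in every commensurability class of compact irreducible arithmetic locally symmetric manifolds. In particular they exist for every irreducible symmetric space of non-compact type, including hyperbolic $n$-space for every $n\geq 2$.
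\end{corollary}

The number $m$ cannot be infinite, because an isospectral set of compact quotients of a given symmetric space of non-compact type is finite (see \cite[\S 1]{McReynolds}). If the towers are allowed to separate gradually, we obtain a continuum of them. This is the largest possible number, as $M$ has only countably many finite covers.

\begin{theorem}\label{theorem:continuum}
Every compact congruence orbifold is covered by towers $\{M_i^\eps\}$ of compact orientable manifolds, indexed by the infinite binary sequences $\eps$, whose injectivity radii tend to infinity and which are strongly isospectral at each stage. If $\eps$ and $\eps'$ differ in one of their first $i$ terms, then $M_i^\eps$ and $M_i^{\eps'}$ are not Sunada equivalent.
\end{theorem}

Pairs of isospectral towers were obtained for every non-compact simple Lie group by McReynolds \cite{McReynolds}, by means of Sunada's method. Lubotzky, Samuels and Vishne \cite{LSV} found isospectral quotients for $PGL_d(\mathbb R)$ and $PGL_d(\mathbb C)$, $d\geq 3$, which are not commensurable and hence not Sunada equivalent. Vign\'eras' construction has been extended to central simple algebras \cite{LinowitzCSA}. It has also been refined by Bartel and Page \cite{BartelPage}, whose examples include $3$-orbifolds too small to be Sunada pairs, and given a converse by Katz and McReynolds \cite{KatzMcReynolds}. The work closest to ours in method is that of Rajan \cite{Rajan}. He interpreted Vign\'eras' construction as conjugation by an adelic point of the adjoint group, related it to the work of Labesse and Langlands \cite{LL}, and proposed stable conjugacy as a source of isospectral lattices in other groups.

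Adelic conjugation cannot prove Theorem \ref{theorem:main}, since in types $G_2$, $F_4$ and $E_8$ it only produces isometric manifolds. Our lattices are instead two extensions of one congruence subgroup by a cyclic group of prime order $p$. At a place above $p$ their non-trivial cosets are stably conjugate but not conjugate. These cosets are tied to elements of order $p$ at auxiliary places, which force the centralizer of every rational element in them to have a large Galois group. For such elements the obstruction to making a local stable conjugacy global vanishes, and the two trace formulas agree. The obstruction is the one that appears in the stabilization of the trace formula \cite{LL,Kottwitz}. The idea of controlling the Galois group of a torus by local conditions comes from Prasad and Rapinchuk \cite{PrasadRapinchuk}. The method needs congruence subgroups. It says nothing about non-arithmetic manifolds, and for a non-congruence arithmetic $M$ it only gives towers commensurable with $M$.

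\section{Genera of regular elements}\label{section:genera}

Let $k$ be a number field and $G$ a simply connected, absolutely almost simple $k$-group. We write $Z$ for its center, $\overline G$ for its adjoint group, $\Phi$ for its absolute root system, $W$ for the Weyl group and $Y$ for the coroot lattice. We regard $B_2$ as $C_2$ and $D_3$ as $A_3$. We shall use that $H^1(k_u,G)$ is trivial for every finite place $u$, and that $H^1(k,G)\to\prod_{u\mid\infty}H^1(k_u,G)$ is injective \cite[Theorems 6.4 and 6.6]{PR}.

Let $F$ be $k$ or one of its completions, and $T$ a maximal $F$-torus of $G$. Its cocharacter lattice is $Y$, on which the Galois group acts through a subgroup $\Gamma_T$ of $\Aut(\Phi)$. If $G$ splits over $F$ then $\Gamma_T\subseteq W$. For $\Gamma\subseteq\Aut(\Phi)$ let $Y_\Gamma$ be the group of coinvariants. When $F$ is non-archimedean, Tate--Nakayama duality identifies $H^1(F,T)$ with the torsion subgroup of $Y_{\Gamma_T}$. The corresponding identification holds for every $F$-torus and is functorial. When $F=k$ the sequence
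\begin{equation}\label{equation:TN}
H^1(k,T)\longrightarrow\bigoplus_u H^1(k_u,T)\longrightarrow Y_{\Gamma_T}
\end{equation}
is exact, the second map being the sum of the natural maps on coinvariants \cite{Tate}. The kernel $\ker^1(k,T)$ of the first map is finite.

A semisimple element $\gamma$ is \textit{regular} if its centralizer $G_\gamma$ is a maximal torus. Since $G$ is simply connected, this holds as soon as no root takes the value $1$ on $\gamma$. Regular elements $\gamma,\gamma'\in G(F)$ are \textit{stably conjugate} if $\gamma'=h\gamma h^{-1}$ with $h\in G(\overline F)$. In that case $\theta=\Int(h):G_\gamma\to G_{\gamma'}$ is an $F$-isomorphism independent of $h$. The cocycle $\tau\mapsto h^{-1}\tau(h)$ defines a class $\inv(\gamma,\gamma')=\inv(\theta)$ in $H^1(F,G_\gamma)$. This identifies the $G(F)$-conjugacy classes in the stable class of $\gamma$ with the kernel of $H^1(F,G_\gamma)\to H^1(F,G)$.

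The \textit{genus} of a regular $\gamma\in G(k)$ is the set of elements of $G(k)$ which are $G(k_u)$-conjugate to $\gamma$ for every place $u$.

\begin{lemma}\label{lemma:genus}
Let $\gamma\in G(k)$ be regular and $T=G_\gamma$.
\begin{enumerate}
\item The genus of $\gamma$ consists of $|\ker^1(k,T)|$ conjugacy classes.
\item For $u$ in a finite set $V$ of finite places, let $\gamma_u\in G(k_u)$ be stably conjugate to $\gamma$. Suppose that the images of the $\inv(\gamma,\gamma_u)$ in $Y_{\Gamma_T}$ have sum zero. Then some stable conjugate $\gamma'\in G(k)$ of $\gamma$ is $G(k_u)$-conjugate to $\gamma_u$ for $u\in V$, and to $\gamma$ for $u\notin V$.
\end{enumerate}
\end{lemma}

\begin{proof}
A class in $H^1(k,T)$ which is trivial at the archimedean places has trivial image in $H^1(k,G)$, and so comes from a stable conjugate of $\gamma$. This proves (1), and together with (\ref{equation:TN}) it proves (2).
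\end{proof}

We say that a subgroup $\Gamma$ of $W$ is \textit{full} if, for every root of unity $\zeta$, the largest multiplicity with which $\zeta$ occurs as an eigenvalue of an element of $W$ is attained by an element of $\Gamma$.

\begin{lemma}\label{lemma:full}
Let $\Gamma\subseteq W$ be full.
\begin{enumerate}
\item In type $A_{n-1}$ with $n\geq 3$ we have $Y_\Gamma=0$.
\item In type $C_n$, where $Y=\ZZ^n$, every vector with even coordinate sum vanishes in $Y_\Gamma$.
\item In all types other than $A$ and $C$ the group $Y_\Gamma$ is finite of odd order.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Eigenvalues of orders $n$ and $n-1$ show that $\Gamma\subseteq S_n$ contains an $n$-cycle and an $(n-1)$-cycle. It is therefore doubly transitive, and all coroots have the same image in $Y_\Gamma$. This image is zero because $e_1-e_3=(e_1-e_2)+(e_2-e_3)$.

(2) A signed permutation with an eigenvalue of order $2n$ is a negative $n$-cycle. Its coinvariants on $\ZZ^n$ are identified with $\ZZ/2\ZZ$ by the coordinate sum.

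(3) In types $G_2,F_4,E_6,E_8$ the group $\Gamma$ contains an element $g$ whose characteristic polynomial is the cyclotomic polynomial of index $6,12,9,30$ respectively. Then $|Y/(1-g)Y|$ is $1,1,3,1$. In the remaining types we show that $\Gamma$ fixes no non-zero $\kappa\in\operatorname{Hom}(Y,\ZZ/2\ZZ)=P/2P$, where $P$ is the weight lattice. Suppose that it does.

In type $E_7$, squaring an element with an eigenvalue of order $9$ gives $g\in\Gamma$ of order $9$ with characteristic polynomial $(x^6+x^3+1)(x-1)$. Its fixed space in $P/2P$ is a line. Since $W(E_6)$ contains a Sylow $3$-subgroup of $W$, the element $g$ fixes one of the $56$ minimal vectors $\mu$ of $P$. So $\kappa$ is the class of $\mu$. Minimal vectors which are congruent modulo $2P$ are equal or opposite, so the stabilizer of $\kappa$ is isomorphic to $W(E_6)\times\{\pm1\}$. Its order is prime to $7$, whereas $\Gamma$ has an element with an eigenvalue of order $7$.

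In types $B_n$ ($n\geq 3$) and $D_n$ ($n\geq 4$) we have $P=\ZZ^n\cup(\ZZ+\frac12)^n$. Suppose first that $\kappa$ is represented by a vector $(\pm\frac12,\dots,\pm\frac12)$. Then $\Gamma$ is conjugate in $W(B_n)$ to a subgroup of $\pm S_n$, in which $\sqrt{-1}$ has multiplicity at most $\lfloor n/4\rfloor$. But $W$ has an element with $\lfloor (n-1)/2\rfloor$ negative $2$-cycles, and one with two negative $2$-cycles if $n=4$. This contradicts fullness.

Otherwise $\kappa$ is represented by a vector of zeros and ones, and $\Gamma$ preserves an unordered partition of $\{1,\dots,n\}$ into two non-empty sets. An element with an eigenvalue of order $2(n-1)$ has a cycle of length $n-1$. Hence one part is a single index, which is fixed by $\Gamma$. In type $B_n$ this is impossible, since an eigenvalue of order $2n$ requires an $n$-cycle. In type $D_n$, a primitive $n$th root of unity occurs in $W$ with multiplicity at least $1$ for odd $n$ and at least $2$ for even $n$. In an element fixing an index it can only come from a single cycle of length $n/2$. This again contradicts fullness.
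\end{proof}

Let $T$ be a maximal torus over a non-archimedean completion $F$. We call a class in $H^1(F,T)$ \textit{negligible} if it vanishes in $Y_\Gamma$ whenever $\Gamma_T\subseteq\Gamma\subseteq\Aut(\Phi)$ and $\Gamma\cap W$ is full.

\section{Arithmetic groups derived from simple algebraic groups}\label{section:arithmetic}

From now on $G$ is anisotropic over $k$ and $G_\infty=G(k\otimes_\Q\mathbb R)$ is not compact. Let $X$ be the symmetric space of $G_\infty$, with any invariant metric. The action $\rho:G_\infty\to\Isom(X)$ has compact kernel, and its image is the identity component. Write $\A$ and $\A_f$ for the adeles and finite adeles of $k$. For a compact open subgroup $K$ of $G(\A_f)$ put
$$\Lambda_K=\rho(G(k)\cap K),\qquad M_K=\Lambda_K\bs X.$$
A compact congruence orbifold is one which is finitely covered by some such $M_K$. By strong approximation \cite[Theorem 7.12]{PR}, $G(k)$ is dense in $G(\A_f)$.

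Let $R$ be the regular representation on $L^2(G(k)\bs G(\A))$. As the quotient is compact, for $f\in C_c^\infty(G(\A))$ we have the trace formula
\begin{equation}\label{equation:trace}
\tr R(f)=\sum_{\gamma}\vol(G_\gamma(k)\bs G_\gamma(\A))\,O_\gamma(f).
\end{equation}
Here $\gamma$ runs over the conjugacy classes of $G(k)$, and $O_\gamma(f)$ is the integral of $f(g^{-1}\gamma g)$ over $G_\gamma(\A)\bs G(\A)$. We use the same notation for local orbital integrals. Measures on the centralizers of stably conjugate regular elements are always matched by the isomorphisms of Section \ref{section:genera}.

By strong approximation, $\tr R(f_\infty\otimes 1_K)$ is $\vol(K)$ times the trace of $f_\infty$ on $L^2((G(k)\cap K)\bs G_\infty)$. Suppose that $\vol(K)=\vol(K')$ and
\begin{equation}\label{equation:criterion}
\tr R(f_\infty\otimes 1_K)=\tr R(f_\infty\otimes 1_{K'})\quad\text{for all }f_\infty\in C_c^\infty(G_\infty).
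\end{equation}
Then the two representations of $G_\infty$ are isomorphic. Taking invariants under $\ker\rho$ and inducing, we find that $L^2(\Lambda_K\bs\Isom(X))\cong L^2(\Lambda_{K'}\bs\Isom(X))$. If $M_K$ and $M_{K'}$ are manifolds, they are therefore strongly isospectral \cite{DG}.

Our construction has two cases. In \textit{Case I}, $G$ has type $A_{n-1}$ with $n\geq2$, or type $C_2$, for which we set $n=4$. \textit{Case II} consists of all other types. Fix a semisimple integral model of $G$ outside a finite set of places. Let $\OO_u$ be the ring of integers of $k_u$, and let $G_u(j)$ be the $j$th principal congruence subgroup of $G(\OO_u)$.

\begin{lemma}\label{lemma:y}
In Case I, for almost all $u$ there is $y_u\in G(\OO_u)$ such that every $a\in\overline G(k_u)$ with $ay_ua^{-1}\in G(\OO_u)$ lies in $\overline G(\OO_u)$.
\end{lemma}

\begin{proof}
Let $q$ be the cardinality of the residue field. For almost all $u$ the model is $SL_n$, $Sp_4$, or the special unitary group of the standard form over the unramified quadratic extension. Lift $a$ to a linear map or similitude. If $\mathcal L$ is the standard lattice, then $a^{-1}\mathcal L$ is stable under $y_u$. We must show that it is a scalar multiple of $\mathcal L$.

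For $SL_n$ and $Sp_4$ it suffices that the reduction of $y_u$ act irreducibly. A generator of the cyclic maximal torus of order $(q^n-1)/(q-1)$, respectively $q^2+1$, does so. In the unitary case, for large $q$ we can take $y_u$ diagonal with entries which are distinct in the residue field. A stable lattice is then spanned by multiples of the standard basis vectors. The lattice $a^{-1}\mathcal L$ is proportional to its dual, so these multiples all have the same valuation.
\end{proof}

In Case II we set $y_u=1$. Let $k'$ be the smallest Galois extension of $k$ over which $G$ becomes an inner form, and let $N_0\supseteq k'$ be a number field which splits $G$. If we are in Case I and $G$ has an outer $k$-automorphism, we fix one and call it $c_0$. After enlarging $N_0$ we may then identify $G$ with $SL_n$ over $N_0$ so that $c_0$ is the inverse transpose followed by conjugation by an element of $SL_n(N_0)$.

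Now let $M$ be a congruence orbifold associated to $G$. Choose a finite set of places $\Sigma$, containing the archimedean places and those dividing $|W|$, such that:
\begin{itemize}
\item for $u\notin\Sigma$ the model and $y_u$ are defined, and $c_0$ (if present) preserves $G(\OO_u)$;
\item $M$ is covered by $M_K$ for a group $K=K_\Sigma\times\prod_{u\notin\Sigma}G(\OO_u)$.
\end{itemize}
Choose a rational prime $p_0$ which splits completely in $N_0$ and lies below no place of $\Sigma$, and a place $u_0\mid p_0$ of $k$. Put $S_0=\Sigma\cup\{u:u\mid p_0\}$ and
$$K_0(j)=K_\Sigma\times G_{u_0}(j+2)\times\prod_{u\mid p_0,\ u\neq u_0}G_u(1)\qquad(j\geq0).$$
The group $G_{u_0}(2)$ is torsion-free. Hence if the projection of $K$ at $u_0$ lies in it, then $\rho$ is injective on $G(k)\cap K$ and $M_K$ is a compact orientable manifold.

\section{Isospectral towers and pairs of compact open subgroups}\label{section:towers}

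The following theorem supplies the data from which the towers are built. Its first three parts will give isospectrality, and the last will exclude Sunada's method.

\begin{theorem}\label{theorem:blocks}
There are pairwise disjoint finite sets of places $B_i=\{v_i\}\sqcup U_i\sqcup I_i$, $i\geq1$, disjoint from $S_0$, with the following properties. Put $S_i=S_0\cup B_1\cup\dots\cup B_i$ and $S_\infty=\bigcup S_i$. Fix $i$, let $v=v_i$ and let $p$ be its residue characteristic.
\begin{enumerate}
\item There are an open subgroup $J$ of $G(\OO_v)$ and elements $s_0,s_1\in G(\OO_v)$ which normalize $J$ and have order $p$ modulo $J$. There is also a $k_v$-isomorphism $\theta=\Int(h):T_0\to T_1$ of maximal $k_v$-tori, with $\inv(\theta)$ negligible unless $G$ has type $A_1$. For $0<t<p$ there is a set $A_t\subset T_0(k_v)$ of regular elements such that $A_t$ and $\theta(A_t)$ are systems of representatives for the $G(k_v)$-conjugacy classes meeting $s_0^tJ$ and $s_1^tJ$ respectively, and
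$$O_a(1_{s_0^tJ})=O_{\theta(a)}(1_{s_1^tJ})\qquad(a\in A_t).$$
\item If $G$ is not of type $A_1$, then $I_i$ is empty, and there are elements $\sigma_u\in G(\OO_u)$ of order $p$, for $u\in U_i$, with the following property. If $0<t<p$ and a regular $\gamma\in G(k)$ is $G(k_u)$-conjugate into $\sigma_u^tG_u(1)$ for all $u\in U_i$, then $\Gamma_{G_\gamma}\cap W$ is full.
\item If $G=SL_1(D)$ for a quaternion algebra $D$, then $U_i$ is empty. Every quadratic extension of $k$ contained in $D$ is either ramified at a place outside $S_{i-1}\cup\{v_i\}$ or inert at a place of $I_i$.
\item If $c$ is a $k$-automorphism of $G$ with $c(y_u)\in G(\OO_u)$ for all $u\notin S_\infty$, then $c(s_0)\notin\langle s_1\rangle J$.
\end{enumerate}
\end{theorem}

We postpone the proof to Section \ref{section:proof} and construct the towers. For $u\in I_i$ let $\mathcal I_u$ be the standard Iwahori subgroup of $G(\OO_u)=SL_2(\OO_u)$. For $e\in\{0,1\}$ put
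\begin{equation}\label{equation:block}
K_i^e=\bigsqcup_{t=0}^{p-1}\Big(s_e^tJ\times\prod_{u\in U_i}\sigma_u^tG_u(1)\times\prod_{u\in I_i}\mathcal I_u\Big).
\end{equation}
These are proper open subgroups of $\prod_{u\in B_i}G(\OO_u)$. They have the same volume, since both contain the term $t=0$ with index $p$. For a binary word $\eps=(\eps_1,\dots,\eps_\ell)$ and $j\geq 0$ define
$$K(\eps,j)=K_0(j)\times\prod_{i=1}^{\ell}K_i^{\eps_i}\times\prod_{u\notin S_\ell}G(\OO_u),\qquad M(\eps,j)=M_{K(\eps,j)}.$$
Each $M(\eps,j)$ is a compact orientable manifold covering $M$.

\begin{proposition}\label{proposition:isospectral}
If $\eps$ and $\eps'$ have the same length $\ell$, then $M(\eps,j)$ and $M(\eps',j)$ are strongly isospectral for every $j\geq0$.
\end{proposition}

\begin{proof}
We may assume that the words differ in one position only, say $\eps_i=0$ and $\eps'_i=1$. We verify (\ref{equation:criterion}). Split both test functions according to the value of $t$ in (\ref{equation:block}). The terms with $t=0$ are identical. For fixed $t\neq0$ the terms have the form
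$$f^e=1_{s_e^tJ}\otimes f^{(v)}\qquad(e=0,1),$$
with the same function $f^{(v)}$ away from $v=v_i$. It suffices to prove that $\tr R(f^0)=\tr R(f^1)$.

Let $\mathcal C_e$ be the set of genera of those $\gamma\in G(k)$ which are conjugate into $s_e^tJ$ at $v$ and into $\sigma_u^tG_u(1)$ at each $u\in U_i$. Such elements are regular, and only they contribute to (\ref{equation:trace}) for $f^e$. Orbital integrals are constant on a genus. By Lemma \ref{lemma:genus}(1) the genus of $\gamma$ therefore contributes
\begin{equation}\label{equation:contribution}
|\ker^1(k,G_\gamma)|\,\vol(G_\gamma(k)\bs G_\gamma(\A))\,O_\gamma(f^e).
\end{equation}
The first two factors depend only on the stable class of $\gamma$. We construct a bijection $\mathcal C_0\to\mathcal C_1$ which preserves the stable class and the third factor. Let $\gamma$ represent a genus in $\mathcal C_0$, and let $a$ be the unique element of $A_t$ conjugate to it at $v$. The class $\inv(\gamma,\theta(a))$ corresponds to $\inv(\theta)$ under this conjugation.

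Suppose that $G$ is not of type $A_1$. Then $\inv(\theta)$ is negligible and $\Gamma_{G_\gamma}\cap W$ is full. By Lemma \ref{lemma:genus}(2) there is $\gamma'\in G(k)$ which is conjugate to $\theta(a)$ at $v$ and to $\gamma$ everywhere else. Its genus lies in $\mathcal C_1$ and is determined by that of $\gamma$. Theorem \ref{theorem:blocks}(1) gives $O_{\gamma'}(f^1)=O_\gamma(f^0)$. The invariant of $\theta^{-1}$ corresponds to $-\inv(\theta)$, so the same construction with $\theta^{-1}$ gives the inverse map.

Suppose that $G=SL_1(D)$ has type $A_1$. Then $E=k(\gamma)$ is a quadratic subfield of the division algebra $D$. Apply Theorem \ref{theorem:blocks}(3) with the index $\ell$. It gives a place $u\notin S_{\ell-1}\cup\{v_\ell\}$ which either ramifies in $E$, or lies in $I_\ell$ and is inert in $E$. In particular $u\neq v$. Our two groups have the same direct factor at $u$, namely $SL_2(\OO_u)$ or $\mathcal I_u$. This factor is normalized by some $g_u\in GL_2(k_u)$ whose determinant is not a norm from $E\otimes k_u$. Indeed, in the ramified case we can take a diagonal matrix of units, and in the inert case an element normalizing $\mathcal I_u$ whose determinant is a uniformizer. Fix one such pair $(u,g_u)$ for each isomorphism class of $E$.

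The local groups $H^1$ of $G_\gamma$ are the norm residue groups of $E/k$. The last map in (\ref{equation:TN}) is the sum of the norm residue symbols, with values in $\ZZ/2\ZZ$. The class $\inv(\gamma,g_u\gamma g_u^{-1})$ is that of $\det g_u$ and so is non-trivial. If $\inv(\theta)$ is trivial we argue as before. Otherwise Lemma \ref{lemma:genus}(2) gives $\gamma'\in G(k)$ conjugate to $\theta(a)$ at $v$, to $g_u\gamma g_u^{-1}$ at $u$, and to $\gamma$ elsewhere. Conjugation by $g_u$ preserves the test function and the Haar measure at $u$, so again $O_{\gamma'}(f^1)=O_\gamma(f^0)$. Using $\theta^{-1}$ and $g_u^{-1}$ gives the inverse map.

In both cases the sums of the contributions (\ref{equation:contribution}) agree.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem:main} and \ref{theorem:continuum}]
For fixed $\eps$ the groups $\Lambda_{K(\eps,j)}$ decrease with $j$, are normal in $\Lambda_{K(\eps,0)}$, and have trivial intersection. A cocompact lattice has only finitely many conjugacy classes with translation length below a given bound. Hence the injectivity radius of $M(\eps,j)$ tends to infinity with $j$. It does so uniformly in $\eps$, because $M(\eps,j)$ covers $M(\emptyset,j)$.

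For Theorem \ref{theorem:main} choose $\ell$ with $2^\ell\geq m$, and take the towers $\{M(\eps,j)\}_{j\geq0}$ for $m$ distinct words $\eps$ of length $\ell$. The volume of $M(\eps,0)$ increases strictly with $\ell$, so we obtain infinitely many families. For Theorem \ref{theorem:continuum} take $M_i^\eps=M((\eps_1,\dots,\eps_i),i)$. In both cases Proposition \ref{proposition:isospectral} gives strong isospectrality. The assertions about Sunada equivalence follow from Theorem \ref{theorem:notsunada} below.
\end{proof}

\section{Proof of Theorem \ref{theorem:blocks}}\label{section:proof}

\subsection{Stably conjugate cosets over local fields}
In this subsection $F=\Q_p$, the group $G$ is split over $F$, and $p$ is sufficiently large in terms of $\Phi$. In particular $p\nmid|W|$.

We use the standard properties of the Moy--Prasad filtrations $G_{x,r}$ and $\fg_{x,r}$ attached to a point $x$ of the building of $G(F)$; see \cite[\S1]{Adler}. Let $T$ be a maximal $F$-torus which splits over a tamely ramified extension $E$, and suppose that $x$ lies in its apartment over $E$. Write $\fg=\ft\oplus\fm$, where $\fm\otimes E$ is the sum of the root spaces. Then $\fg_{x,r}=\ft_r\oplus\fm_{x,r}$, and these lattices are the Galois invariants of their analogues over $E$. We call $H\in\ft_r$ \textit{generic} if $d\alpha(H)$ has valuation exactly $r$ for every root $\alpha$. The next lemma is known \cite{Adler,KM}, and we recall the argument.

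\begin{lemma}\label{lemma:coset}
Let $H\in\ft_r$ be generic. Every element of $H+\fg_{x,r+}$ is $G_{x,0+}$-conjugate to an element of $H+\ft_{r+}$. The elements of $H+\ft_{r+}$ have centralizer $T$, and no two of them are conjugate. For $H'\in H+\ft_{r+}$ we have
$$\{g\in G(F):\Ad(g^{-1})H'\in H+\fg_{x,r+}\}=T(F)G_{x,0+}.$$
\end{lemma}

\begin{proof}
As $H$ is generic, $\ad H$ maps $\fm_{x,b}$ bijectively onto $\fm_{x,r+b}$ for every $b$. Consider $H'+[H,V]$ with $H'\in H+\ft_{r+}$ and $V\in\fm_{x,b}$, $b>0$. Conjugate it by an element of $G_{x,b}$ corresponding to $V$ under $G_{x,b}/G_{x,b+}\cong\fg_{x,b}/\fg_{x,b+}$. The result is congruent to $H'$ modulo $\fg_{x,(r+b)+}$. Iterating and passing to the limit proves the first assertion.

No root vanishes on $H+\ft(E)_{r+}$, so all elements of this coset have centralizer $T$. If two of them are conjugate, they are conjugate under some $w\in W$, which then preserves the coset. Since $p\nmid|W|$, the average of $H$ over $\langle w\rangle$ lies in the coset. It is fixed by $w$, so $w=1$. The last assertion follows from the first two, because $G_{x,0+}$ preserves $H+\fg_{x,r+}$.
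\end{proof}

We shall apply the lemma to two tame tori $T_0,T_1$ whose apartments contain the same point $x$. They will be related by an $F$-isomorphism $\theta=\Int(h)$, and the groups $T_e(F)\cap G_{x,0+}$ will have equal volumes for measures matched by $\theta$. Given a generic $H_0\in(\ft_0)_r$, put $H_1=d\theta(H_0)$ and
\begin{equation}\label{equation:data}
J=\exp(\fg_{x,r+}),\qquad s_e=\exp(H_e),\qquad A_t=\exp(tH_0+(\ft_0)_{r+}).
\end{equation}
We always take $r$ large. Then $\exp(\fg_{x,r})$ is a group contained in any prescribed open subgroup of $G(F)$. By the Campbell--Hausdorff formula $J$ is normal in it, with quotient $\fg_{x,r}/\fg_{x,r+}$. Thus $s_e$ has order $p$ modulo $J$, and $s_e^tJ=\exp(tH_e+\fg_{x,r+})$. By Lemma \ref{lemma:coset}, $A_t$ and $\theta(A_t)$ are systems of representatives as in Theorem \ref{theorem:blocks}(1). The orbital integrals there are $\vol(G_{x,0+})/\vol(T_e(F)\cap G_{x,0+})$, so they agree. Of Theorem \ref{theorem:blocks}(1), only negligibility will remain to be checked.

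We record one more consequence. Let $\varphi$ be an $F$-automorphism of $G$ with $\varphi(s_0)\in s_e^tJ$. The non-zero eigenvalues of $\ad H_0$ have valuation $r$, while those of elements of $\fg_{x,r+}$ have larger valuation. Hence $p\nmid t$. By Lemma \ref{lemma:coset}, after composing $\varphi$ with conjugation by an element of $G(F)$ we have
\begin{equation}\label{equation:normalize}
\varphi(T_0)=T_e,\qquad d\varphi(H_0)\in tH_e+(\ft_e)_{r+}.
\end{equation}

\begin{proposition}\label{proposition:caseII}
In Case II there are data as in Theorem \ref{theorem:blocks}(1) such that no $F$-automorphism of $G$ carries $s_0$ into $\langle s_1\rangle J$.
\end{proposition}

\begin{proof}
Let $w_0$ be the longest element of $W$. There are roots $\alpha,\beta$ of equal length, at an angle of $120^\circ$, which are both negated by $w_0$. This is clear if $w_0=-1$, since the type is not $A_1$ or $C_2$. In the other types, which are $E_6$ and $D_n$ with odd $n\geq5$, take two adjacent simple roots fixed by the diagram symmetry.

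Let $E/F$ be the unramified quadratic extension. By Lang's theorem and Hensel's lemma there is a maximal $F$-torus $T$, split over $E$, on whose cocharacters Frobenius acts by $w_0$. If $w_0\mu=-\mu$, the subgroup $G_\mu$ generated by the root groups of $\pm\mu$ is defined over $F$. It is $SL_1(D_\mu)$ for a quaternion algebra $D_\mu$.

We may assume that $D_\alpha\not\cong D_{\alpha+\beta}$. To see this, suppose that they are isomorphic. The element $z=\alpha^\vee(p)$ defines a cocycle of $\Gal(E/F)$ in $T(E)$. Since $H^1(F,G)$ is trivial, $z=g^{-1}\overline g$ for some $g\in G(E)$. Replacing $T$ by the $F$-isomorphic torus $gTg^{-1}$ twists each $G_\mu$ by $z$. This multiplies the Brauer class of $D_\mu$ by that of the cyclic algebra $(E/F,p^{\langle\mu,\alpha^\vee\rangle})$. The exponent is $2$ for $\mu=\alpha$ and $1$ for $\mu=\alpha+\beta$, so exactly one of the two algebras changes.

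Put $T_0=T_1=T$, and let $x$ be a Galois-fixed point of its apartment. Let $\theta$ be the reflection $w_\beta$. It commutes with $w_0$, so it is defined over $F$. Having order $2$, it preserves Haar measure on $T(F)$. It is represented by an element of $G_\beta(\overline F)$, so $\inv(\theta)$ comes from the torus $T\cap G_\beta$. Frobenius acts by $-1$ on the cocharacter lattice $\ZZ\beta^\vee$ of that torus. Thus $\inv(\theta)$ is a multiple of the class of $\beta^\vee$ and is killed by $2$. In type $C_n$ the root $\beta$ is short, and $\beta^\vee=\pm e_a\pm e_b$ has even coordinate sum. By Lemma \ref{lemma:full}, $\inv(\theta)$ is negligible in every type.

Take $r$ to be an integer. Then $\ft_r/\ft_{r+}$ is an $\FF_p$-form of $Y\otimes\FF_{p^2}$. Choose $H_0$ so that its image $\overline H_0$ in this space is killed by no root and is not an eigenvector of any element of $\Aut(\Phi)$ other than $\pm1$. For large $p$ this only excludes a bounded number of proper subspaces, so the choice is possible.

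Suppose that $\varphi(s_0)\in\langle s_1\rangle J$. We may assume (\ref{equation:normalize}), so that $\varphi$ induces $w\in\Aut(\Phi)$ with $w\overline H_0=t\,w_\beta\overline H_0$. It follows that $w=\pm w_\beta$, and hence $w\alpha=\pm(\alpha+\beta)$. But then $\varphi$ restricts to an $F$-isomorphism $G_\alpha\to G_{\alpha+\beta}$, a contradiction.
\end{proof}

In Case I we identify $G$ with $SL_n$ or $Sp_4$. Let $\widetilde G$ be $GL_n$ or $GSp_4$, and let $\nu$ be the determinant or the multiplier respectively. Fix a prime $d$ dividing $|Z|$.

\begin{proposition}\label{proposition:caseI}
In Case I, suppose that $p\equiv1\pmod{2d}$, and let $\psi$ be a ramified character of $F^\times$ of order $d$. There are data as in Theorem \ref{theorem:blocks}(1) such that $\psi(\nu(a))\neq1$ for every $a\in\widetilde G(F)$ satisfying either of the following conditions.
\begin{enumerate}
\item $as_0a^{-1}$ is $G(F)$-conjugate into $\langle s_1\rangle J$.
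\item $G=SL_n$, and the inverse transpose of $as_0a^{-1}$ is $G(F)$-conjugate into $\langle s_1\rangle J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $\psi(-1)=1$. Let $E/F$ be the cyclic extension with norm group $\ker\psi$. It is totally and tamely ramified, so $E=F(\varpi)$ for a uniformizer with $\varpi^d\in F$. Put $b=n/d$, and identify $F^n$ with $E^b$ using the basis $1,\varpi,\dots,\varpi^{d-1}$ in each summand. For $Sp_4$ we take the symplectic form to be the orthogonal sum of the determinant forms on the two summands.

Let $T_0$ be the maximal torus of $G$ contained in the algebra $E^b$. For $Sp_4$ it is the product of two copies of the norm one torus of $E$. Let $x$ be the point of the building defined by the norm $\max_j|z_j|$ on $E^b$. Since $E/F$ is tame, $x$ lies in the apartment of $T_0$. Choose units $a_1,\dots,a_b\in\ZZ_p^\times$ whose $d$th powers are distinct modulo $p$. For a large integer $r_0$ put
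$$H_0=p^{r_0}(a_1\varpi,\dots,a_b\varpi)\in\ft_0.$$
Its $n$ eigenvalues, and their pairwise differences, have valuation $r=r_0+1/d$. So $H_0$ is generic.

Choose a unit $\eta$ with $\psi(\eta)\neq1$, and let $g_1=\diag(\eta,1,\dots,1)\in GL_d(F)$. Let $g$ be the block diagonal matrix $(g_1,1,\dots,1)$ for $SL_n$, and $(g_1,g_1)$ for $Sp_4$. Then $\nu(g)=\eta$. Moreover $g$ preserves the norm, so it fixes $x$ and normalizes $J$ and $G_{x,0+}$. We take $\theta=\Int(g)$, $T_1=\theta(T_0)$ and the data (\ref{equation:data}). For $SL_n$ with $n\geq3$ every class is negligible by Lemma \ref{lemma:full}(1). For $Sp_4$, the class $\inv(\theta)$ is $(\eta,\eta)\in(F^\times/\ker\psi)^2$. This is $e_1+e_2\in Y/2Y$, which is negligible by Lemma \ref{lemma:full}(2).

An element of $\widetilde G(F)$ normalizing $T_0$ normalizes the algebra $E^b$. It is therefore an $F$-algebra automorphism of $E^b$ followed by multiplication by an invertible element. Its determinant, or in the symplectic case its multiplier, is a norm from $E$ up to sign. (The multiplier can be computed on the first summand.) Hence $\psi\circ\nu$ is trivial on the normalizer of $T_0$.

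In case (1), $g^{-1}a$ conjugates $s_0$ into a $G(F)$-conjugate of $\langle s_0\rangle J$. By (\ref{equation:normalize}), some element of $G(F)g^{-1}a$ normalizes $T_0$. Therefore $\psi(\nu(a))=\psi(\eta)\neq1$.

For (2), let $C$ be the Gram matrix of the trace form on $E^b$. Then ${}^ts_0=Cs_0C^{-1}$, and $\det C=\pm N_{E/F}(d\varpi^{d-1})^b$ lies in $\ker\psi$. The inverse transpose of $as_0a^{-1}$ is $a's_0^{-1}a'^{-1}$, where $a'={}^ta^{-1}C$. As $\langle s_1\rangle J$ is a group, $a'$ satisfies (1). Thus $\psi(\det a)^{-1}=\psi(\det a')\neq1$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:blocks}}
We construct the sets $B_i$ inductively, together with finite extensions $L_i$ of $k'$. Suppose that those with smaller index have been chosen, and put $N=N_0L_1\cdots L_{i-1}$.

\textit{The place $v_i$.} Choose a large prime $p\equiv1\pmod{|W|^2}$ which splits completely in $N$ and lies below no place of $S_{i-1}$. Let $v=v_i$ be a place of $k$ above $p$. Then $k_v=\Q_p$, and an embedding of $N_0$ in $k_v$ identifies $G$ with the split group. In Case II we apply Proposition \ref{proposition:caseII} and put $L_i=k'$.

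In Case I we impose one more condition on $p$. Let $S'$ be a finite set of places of $k'$, containing those above $S_{i-1}$, for which the ring of $S'$-integers $\OO_{S'}$ is principal. We require that $p$ lie below no place of $S'$ and split completely in the number field obtained from $k'$ by adjoining all $d$th roots of the elements of $\OO_{S'}^\times$. Let $v'$ be a place of $k'$ above $v$. The quotient of the idele class group of $k'$ by the local groups at $S'$ and the local units outside $S'\cup\{v'\}$ is $\OO_{v'}^\times/\OO_{S'}^\times$. Since $d\mid p-1$ and the $S'$-units are $d$th powers at $v'$, this quotient has a continuous character of order $d$. We obtain an idele class character $\chi$ of order $d$ which is trivial at $S'$ and ramified exactly at $v'$. Let $L_i$ be its class field.

Over $k'$ we have $Z\cong\mu_{|Z|}$. For each place $u$ of $k$, compose the connecting homomorphism
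$$\overline G(k_u)\longrightarrow H^1(k_u\otimes k',Z)=(k_u\otimes k')^\times/(k_u\otimes k')^{\times|Z|}$$
with $\chi$. This gives characters $\omega_u$ of $\overline G(k_u)$ with the following properties.
\begin{enumerate}
\item[(a)] $\prod_u\omega_u(a)=1$ for $a\in\overline G(k)$.
\item[(b)] $\omega_u$ is trivial if $u\in S_{i-1}$ or if $u$ splits completely in $L_i$.
\item[(c)] $\omega_u$ is trivial on $\overline G(\OO_u)$ if $u\notin S_{i-1}\cup\{v\}$.
\item[(d)] $\omega_v=\psi\circ\nu$ for a ramified character $\psi$ of $k_v^\times$ of order $d$.
\end{enumerate}
Property (c) holds because integral points map to classes of units. Property (d) holds because exactly one of the components of $\chi$ above $v$ is ramified. We apply Proposition \ref{proposition:caseI} to $\psi$. In both cases part (1) of the theorem now holds.

\textit{The set $U_i$.} Suppose that $G$ is not of type $A_1$. Let $N'$ be the Galois closure of $NL_i$ over $\Q$. The ramification index of $p$ in $N'$ is $1$ in Case II. In Case I it is $d$, by Abhyankar's lemma. Hence the degree of $N'\cap\Q(\mu_p)$ divides $|W|$. Let $\zeta\in\FF_p^\times$ be an eigenvalue of an element of $W$ on $Y/pY$. Its order divides $|W|$, so it is a $|W|$th power in $\FF_p^\times=\Gal(\Q(\mu_p)/\Q)$ and acts trivially on that intersection. By the Chebotarev density theorem there are infinitely many primes $q\equiv\zeta^{-1}\pmod p$ which split completely in $N'$. For each $\zeta$ choose a different such $q$ and a place $u\mid q$ outside $S_{i-1}$. These places form $U_i$.

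To define $\sigma_u$, choose $g\in W$ whose $\zeta$-eigenspace $V\subseteq Y/pY$ has the largest possible dimension. As $p>|W|$, there is a non-zero $\lambda\in V$ such that every $g'\in W$ with $g'\lambda=\zeta\lambda$ acts by $\zeta$ on all of $V$. Let $T_u$ be a maximal torus of the split $\OO_u$-model on whose cocharacters Frobenius acts by $g$. Put $\sigma_u=\lambda(\xi)$, where $\xi$ is a primitive $p$th root of unity. Since $qg\lambda=\lambda$ in $Y/pY$, this is an element of $T_u(\OO_u)$, and it has order $p$.

Let $\gamma$ be as in part (2). The group $G_u(1)$ is pro-$q$. By Sylow's theorem the closure of $\langle\gamma\rangle$ in $G(k_u)$ contains a conjugate $\sigma'$ of $\sigma_u^t$, and so $\sigma'\in G_\gamma(k_u)$. Identify $G_\gamma$ with $T_u$ over $\overline{k_u}$ by an inner automorphism taking $\sigma'$ to $\sigma_u^t$. A lift of Frobenius acts on the cocharacters of $G_\gamma$ by some $g'\in W$. It fixes $\sigma'$, so $qg'\lambda=\lambda$. Therefore $g'$ acts by $\zeta$ on $V$. Since $p\equiv1\pmod{|W|}$, the multiplicity of $\zeta$ as an eigenvalue of an element of $W$ modulo $p$ equals that of a complex root of unity of the same order. Letting $\zeta$ vary, we see that $\Gamma_{G_\gamma}\cap W$ is full. This proves (2).

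\textit{The set $I_i$.} Suppose that $G=SL_1(D)$ has type $A_1$, so that $k'=k$. Only finitely many quadratic extensions $E/k$ are unramified outside $S_{i-1}\cup\{v\}$. For each of them which is not contained in $L_1\cdots L_i$, choose a place outside $S_{i-1}\cup\{v\}$ which is inert in $E$ and splits completely in $L_1\cdots L_i$. These places form $I_i$. The division algebra $D$ ramifies at some place of $S_0$, and that place splits completely in $L_1\cdots L_i$. So no quadratic extension of $k$ inside $L_1\cdots L_i$ embeds in $D$. This proves (3).

\textit{Proof of (4).} In Case II this is contained in Proposition \ref{proposition:caseII}. In Case I, suppose that $c(y_u)\in G(\OO_u)$ for all $u\notin S_\infty$ and that $c(s_0)\in\langle s_1\rangle J$. Write $c=\Int(a)$ or $c=c_0\circ\Int(a)$ with $a\in\overline G(k)$.

For $u\notin S_\infty$ we have $ay_ua^{-1}\in G(\OO_u)$, so $\omega_u(a)=1$ by Lemma \ref{lemma:y} and (c). By construction, every place of $S_\infty$ other than $v_i$ lies in $S_{i-1}$ or splits completely in $L_i$. At these places $\omega_u(a)=1$ by (b). Finally $\omega_{v_i}(a)\neq1$, by Proposition \ref{proposition:caseI} and the description of $c_0$ over $N_0$. This contradicts (a) and completes the proof. \qed

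\section{The Sunada construction}\label{section:sunada}

In a Sunada pair $M'/Q_1$, $M'/Q_2$ we allow $M'$ to be any compact connected orbifold. We do not require the action of $Q$ to be free or faithful. The arguments of \cite{Chen,Linowitz} restrict the lattices which could contain both fundamental groups. Our manifolds all cover $M$, so we use instead an invariant of conjugacy classes, which also persists along chains.

\begin{theorem}\label{theorem:notsunada}
If $\eps$ and $\eps'$ are binary words with $\eps_i\neq\eps_i'$ for some $i$, then $M(\eps,j)$ and $M(\eps',j')$ are not Sunada equivalent for any $j,j'\geq0$.
\end{theorem}

Let $\mathcal A$ be the group of $\Q$-automorphisms of $\operatorname{Res}_{k/\Q}G$. Since $G$ is simply connected, this is also the automorphism group of the $\Q$-Lie algebra $\fg(k)$. It acts continuously on $G(\A_f)$. Each of its elements is semilinear with respect to an automorphism of $k$, and permutes the local factors accordingly.

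\begin{lemma}\label{lemma:sunada}
If $M_K$ and $M_{K'}$ are Sunada equivalent, then for every $y\in K$ there is $c\in\mathcal A$ with $c(y)\in Z(k)K'$.
\end{lemma}

\begin{proof}
We first recall why an isometry $c$ which commensurates $\Lambda_K$ defines an element of $\mathcal A$. The Lie algebra $\fg_X$ of $\Isom(X)$ is the sum of the $\fg(k_u)$ over the archimedean places at which $G$ is not compact, and it contains $\fg(k)$ densely. By the Borel density theorem and Burnside's theorem, the $\Q$-span in $\End(\fg_X)$ of any finite index subgroup of $\Lambda_K$ is $\End_k(\fg(k))$. So $c$ normalizes this algebra. It therefore preserves $\fg(k)=\{H\in\fg_X:\ad H\in\End_k(\fg(k))\}$. The resulting element of $\mathcal A$ satisfies $\rho(c(\gamma))=c\rho(\gamma)c^{-1}$ for $\gamma\in G(k)$.

Consider a Sunada pair $M'/Q_1$, $M'/Q_2$ of quotients of $X$. Let $\Delta,\Delta_1,\Delta_2$ be the lattices consisting of all isometries of $X$ which lift elements of $Q,Q_1,Q_2$. Then $M'/Q_e=\Delta_e\bs X$, and both $\Delta_e$ have finite index in $\Delta$. Every element of $Q_1$ is conjugate to an element of $Q_2$. Hence $\Delta_1$ is contained in the union of the finitely many $\Delta$-conjugates of $\Delta_2$.

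Apply this along a chain from $M_K$ to $M_{K'}$, conjugating each triple of lattices so that it matches the previous one. All the lattices that occur are commensurable with $\Lambda_K$. We find that $\Lambda_K$ lies in a finite union of conjugates of $\Lambda_{K'}$ by elements of its commensurator. The kernel of $\rho$ on $G(k)$ is $Z(k)$. Consequently $G(k)\cap K$ lies in a finite union of sets $c^{-1}(Z(k)K')$ with $c\in\mathcal A$. This union is closed and $G(k)\cap K$ is dense in $K$, so the union contains $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:notsunada}]
We may assume that $\eps_i=0$ and $\eps_i'=1$. At the places above $p_0$ the integral model is the Chevalley group over $\ZZ_{p_0}$. Let $\alpha^\vee$ be a coroot of its standard torus. Define $y\in K(\eps,j)$ to have the components
$$\begin{cases}
s_0&\text{at }v_i,\\
\sigma_u&\text{at }u\in U_i,\\
\alpha^\vee(1+p_0)&\text{at }u\mid p_0,\ u\neq u_0,\\
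y_u&\text{at }u\notin S_\infty,\\
1&\text{at all other finite places.}
\end{cases}$$
If the two manifolds were Sunada equivalent, Lemma \ref{lemma:sunada} would give $c\in\mathcal A$ and $z\in Z(k)$ with $c(y)\in zK(\eps',j')$.

The component of $c(y)$ at $u_0$ lies in $zG_{u_0}(2)$. Its eigenvalues in the adjoint representation are therefore congruent to $1$ modulo $p_0^2$. But $\alpha^\vee(1+p_0)$ has the eigenvalue $(1+p_0)^2$, which is not, since $p_0$ is odd. Hence the automorphism of $k$ underlying $c$ fixes $u_0$. As $k_{u_0}=\Q_{p_0}$, this automorphism is trivial, and $c$ is a $k$-automorphism of $G$. The component of $c(y)$ at $u_0$ is then $1$. Since $G_{u_0}(2)$ is torsion-free, $z=1$.

It follows that $c(y_u)\in G(\OO_u)$ for all $u\notin S_\infty$ and that $c(s_0)\in\langle s_1\rangle J$. This contradicts Theorem \ref{theorem:blocks}(4).
\end{proof}

\end{document}
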